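# Combinatorial Auctions with Peer Information

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study combinatorial auctions in which each bidder has a signal about every bundle and values are submodular over signals (SOS). Eden, Feldman, Fiat, Goldner, and Karlin showed that a quarter of the optimal welfare is attainable if values are also separable in own and others' signals. They asked whether separability is necessary for a constant guarantee. We show that it is. With $n$ bidders, the optimal approximation ratio of randomized ex-post incentive-compatible mechanisms is exactly $n$, which is the ratio of serving one random bidder. The bound holds with polynomially many items and for values arbitrarily close to private values. More generally, if each value interacts with the signals of at most $K$ rivals, then the optimal ratio lies between $K+1$ and $e(K+2)$. The proof builds on Niemeyer and Preusser's view of allocations as commitments that must hold across an agent's reports about others.

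## 1 Introduction

This paper asks how much welfare an auction can secure when bidders know something about what the goods are worth to their rivals. A firm that has surveyed a group of oil tracts, or measured demand in a group of spectrum regions, learns about the value of that package to other firms too. With private values, the Vickrey–Clarke–Groves (VCG) mechanism is efficient. With interdependent values and multi-dimensional signals, efficiency is generally out of reach (Jehiel and Moldovanu, 2001).

Eden et al. (2019) showed that approximate efficiency can survive. They assume that values are *submodular over signals* (SOS): one agent's signal matters less when the other signals are high. They also assume *separability*: a value is the sum of a term in the agent's own signal and a term in everyone else's. Under both assumptions they obtain a 4-approximation in any combinatorial auction. For a single item, SOS alone suffices. They left open whether separability is necessary for a constant approximation in combinatorial auctions with multi-dimensional signals. To our knowledge, the best bounds without separability were the lower bound of 2 inherited from a single item and the trivial upper bound of $n$.

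A useful benchmark is to divide the agents into jurors, who only inform, and candidates, who may win. A single random candidate yields an $n$-approximation. If each agent's own signal interacts with the signals of at most $K$ others, then a random jury yields an $e(K+2)$-approximation (Theorem 1).

Our main result is that nothing does better than a single random candidate. For every $n$ and $\varepsilon>0$, there is an SOS environment in which no ex-post incentive-compatible mechanism beats the ratio $(1-\varepsilon)n$ (Theorem 2). The mechanism may randomize, use arbitrary transfers, and know the prior. Thus separability is necessary, and the optimal ratio grows linearly in $K$ (Corollary 1).

The argument starts from an idea of Niemeyer and Preusser (2024), who study allocation without transfers. In their model, promising the good to an agent commits the designer at every profile that differs only in what this agent says about others. Incentive compatibility then reduces to avoiding conflicts among such commitments. We show that commitments persist when transfers are available: an agent's allocation can barely respond to their own reports about rivals (Lemma 1). Without separability, however, the rivals' allocations *must* respond to these reports (Lemma 2). We construct an environment in which the two requirements almost always conflict as soon as two agents are served (Lemma 3).

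Section 2 presents the model and Section 3 treats jury mechanisms. Section 4 constructs the environment, and Section 5 derives the lower bound. Section 6 discusses related work. Section 7 covers extensions and the special cases that remain open. The proofs are in Appendix A.

## 2 Model

**Environment.** We use the multi-dimensional model of Eden et al. (2019). There are $n\ge2$ agents and $m$ items. For every bundle $T$, agent $j$ has a signal $s_{jT}$ from a set $S_{jT}\subseteq[0,\infty)$ that has a least element. The agent's type is $s_j=(s_{jT})_T$, and every combination of signals is possible.

Agent $i$'s value for $T$ is $v_{iT}(s_T)\ge0$, where $s_T=(s_{1T},\dots,s_{nT})$ and $v_{i\emptyset}=0$. The functions $v_{iT}$ are known, and utility is quasilinear. An allocation assigns pairwise disjoint bundles to the agents. The largest total value of an allocation at profile $s$ is $\mathrm{OPT}(s)$.

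**Submodularity.** A function $f$ of signals is *SOS* if it is nondecreasing and, for every agent $j$ and all $a\le a'$, the increment $f(a',r)-f(a,r)$ from raising $j$'s signal is nonincreasing in the vector $r$ of the other signals. An environment is SOS if every $v_{iT}$ is.

**Separability.** An environment has *degree at most $K$* if every value can be written as

$$v_{iT}(s_T)=h_{iT}\big(s_{iT},(s_{jT})_{j\in I_{iT}}\big)+g_{iT}\big((s_{jT})_{j\ne i}\big),$$

where $I_{iT}$ is a set of at most $K$ agents other than $i$, both terms are nonnegative, and $g_{iT}$ is SOS. Degree zero is the separable case. Every environment has degree at most $n-1$.

**Mechanisms.** A mechanism maps reported profiles to lotteries over allocations and to payments. Let $x_{iT}(s)$ be the probability that $i$ receives $T$, and let $p_i(s)$ be $i$'s expected payment. The mechanism is *ex-post incentive-compatible* (EPIC) if, for all $s$, $i$, and $s_i'$,

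$$\sum_T x_{iT}(s)\,v_{iT}(s_T)-p_i(s)\ \ge\ \sum_T x_{iT}(s_i',s_{-i})\,v_{iT}(s_T)-p_i(s_i',s_{-i}).$$

Its welfare is $W(s)=\sum_{i,T}x_{iT}(s)v_{iT}(s_T)$. It is an *$\alpha$-approximation* if $\alpha W(s)\ge\mathrm{OPT}(s)$ for all $s$.

## 3 Jury Mechanisms

We adapt the jury mechanisms of Niemeyer and Preusser (2024) to a setting with transfers.

**Definition 1 (Jury mechanisms).** A *jury mechanism* draws a partition of the agents into jurors and candidates, independently of the reports. Jurors receive nothing and pay nothing. The allocation maximizes a sum of estimates of the candidates' values. Each estimate uses only the reports of that candidate and of the jurors.

**Theorem 1.**

1. *Every environment admits an EPIC jury mechanism that is an $n$-approximation.*
2. *Every environment of degree at most $K$ admits an EPIC jury mechanism that is an $e(K+2)$-approximation.*

*Both mechanisms are ex-post individually rational.*

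The first mechanism lets one random agent take their favorite bundle. The second extends the random-sampling VCG mechanism of Eden et al. (2019). It offers $T$ to a candidate $i$ only if all agents in $I_{iT}$ are jurors. The influence of other candidates on $i$'s value is then additive, so a payment can cancel it.

As $K$ grows, fewer agents can be candidates. One might expect a better mechanism to avoid this loss, at least when the interactions are weak. The next two sections show otherwise.

## 4 Conflicting Commitments

This section builds the environment behind the lower bound. Fix $n\ge2$ and an integer $t\ge14n^2$. Define

$$L=t^2,\qquad B=t^5,\qquad R=\left\lceil \frac{B+(L+1)L+2}{L}\right\rceil,\qquad H=RL,\qquad D=Rt.$$

Let $\ell$ be the least integer with $2^\ell\ge t\,(2D^B)^n$, and put $M=2^\ell$.

**Bundles.** Call the $M$ strings $o\in\{0,1\}^\ell$ *plans*. Each agent $i$ wants one bundle $T_{io}$ for each plan $o$. These bundles are distinct and satisfy

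$$T_{io}\cap T_{jo'}=\emptyset\iff o=o'\qquad\text{for all } i\ne j. \tag{1}$$

Appendix A.1 constructs them from $n+n(n-1)\ell$ items. By (1), agents who receive wanted bundles must all follow the same plan. We write $x_{io}$ for $x_{iT_{io}}$.

**Signals and values.** Divide $[0,H)$ into $R$ *cells* $[rL,(r+1)L)$. Agent $i$'s signal about $T_{io}$ is the *own signal* $z_{io}$, a multiple of $1/M$ in $[0,H)$. The signal of another agent $j$ about $T_{io}$ is the *peer signal* $y_{jio}$, the midpoint of a cell. All remaining signals equal zero. Agent $i$'s value for $T_{io}$ is

$$v_{io}=z_{io}+\frac1t\sum_{j\ne i}\max\{z_{io},\,y_{jio}\}, \tag{2}$$

and $i$'s value for every other bundle is zero. The maximum of two signals is SOS, so the environment is SOS. Each peer signal places a small convex kink in a rival's value. It has no effect on the values of the agent who holds it.

**Prior.** Draw the following variables, all independently:

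- for each $i$, a *shift* $\lambda_i$, uniform on $\{1,\dots,L\}$;
- for each $i$ and $o$, a *base* $b_{io}\in\{0,\dots,B\}$, with probabilities $\pi(b)$ proportional to $D^{-b}$;
- for each $i$ and $o$, a fractional part $\eta_{io}$, uniform on $\{0,1/M,\dots,(M-1)/M\}$;
- each peer signal, uniform on the $R$ midpoints.

For $\lambda\in\{0,\dots,L+1\}$, let $\beta_{io}(\lambda)=1$ if $b_{io}+\lambda L+1$ lies in the same cell as $y_{jio}$ for some $j\neq i$. Otherwise let $\beta_{io}(\lambda)=0$. Define

$$z_{io}(\lambda)=b_{io}+\lambda L+\beta_{io}(\lambda)+\eta_{io}. \tag{3}$$

This number lies in $[0,H)$. The realized own signal is $z_{io}=z_{io}(\lambda_i)$. Expectations below refer to this prior.

**Commitments.** Given a mechanism, let $\bar x_{jo}(s)$ be the maximum of $x_{jo}$ over all choices of agent $j$'s peer signals, with all other signals held fixed. This is the probability of plan $o$ that the mechanism sets aside for $j$ before it hears $j$'s peer signals. By definition, $\bar x_{jo}$ does not depend on those signals.

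**Lemma 1.** *In every EPIC mechanism, $\mathbb E\big[\sum_o\bar x_{jo}\big]\le2$ for every agent $j$.*

Without transfers, incentive compatibility makes an agent's allocation exactly independent of their reports about others. With transfers, the allocation may vary with these reports, but only among options between which the agent is indifferent. The fractional parts $\eta_{jo}$ make such indifference rare. So agent $j$ is confined to a set of plans of total weight at most two on average, chosen without $j$'s peer signals.

## 5 The Necessity of Separability

We now state the main result.

**Theorem 2.** *Let $n\ge2$ and $\varepsilon\in(0,1)$. There are an SOS environment with $n$ agents and a prior such that every EPIC mechanism satisfies*

$$(1-\varepsilon)\,n\cdot\mathbb E[W]\ \le\ \mathbb E[\mathrm{OPT}].$$

*The environment has finite signal sets and $O\big(n^{13}\varepsilon^{-5}\log(n/\varepsilon)\big)$ items. If values are rescaled to $[0,1]$, every $v_{iT}$ is within $\varepsilon$ of a function of $s_{iT}$ alone.*

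The theorem does not assume individual rationality or restrict payments. Together with Theorem 1, it determines the optimal guarantees.

**Corollary 1.** *The optimal worst-case approximation ratio of EPIC mechanisms is*

1. *exactly $n$ over SOS environments with $n$ agents;*
2. *between $K+1$ and $e(K+2)$ over SOS environments of degree at most $K$;*
3. *$\Omega(m^{1/14})$ over SOS environments with at most $m$ items.*

For the proof, we sort plans into three classes. Plan $o$ is *low* for $i$ if $z_{io}<L^2+1$. It is *marked* for $i$ if $z_{io}$ lies in the same cell as some peer signal $y_{jio}$. It is *clear* for $i$ if it is neither low nor marked. Low plans are nearly worthless to $i$. The next lemma shows that marked plans can rarely be used.

**Lemma 2.** *In every EPIC mechanism, for every agent $i$,*

$$\mathbb E\Big[\sum_o x_{io}\,\mathbf 1(o\text{ is marked for }i)\Big]\le\frac{14}{t}.$$

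To see why, raise the shift $\lambda_i$. All of $i$'s own signals then rise at essentially the same speed, and $i$'s utility is nearly convex along this path. Whenever $i$ receives a marked plan, the value of that plan is passing a kink, so the slope of $i$'s utility must increase. The slope is bounded, so this cannot happen often.

Agent $i$ must therefore be served through clear plans. Finding one requires the peer signals of *every* rival.

**Lemma 3.** *In every EPIC mechanism, for all agents $i\ne j$,*

$$\mathbb E\Big[\sum_o x_{jo}\,\mathbf 1(o\text{ is clear for }i)\Big]\le\frac2t.$$

The term $\beta_{io}$ in (3) raises an own signal by a single unit, which is negligible for welfare and incentives. It is decisive for inference, because each base is $D$ times as likely as the next higher one. An observer who sees everything except $j$'s peer signals concludes that any plan that is not low for $i$ is almost certainly marked for $i$. By Lemma 1, agent $j$'s allocation is chosen by such an observer.

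Serving $j$ thus commits the mechanism to a plan that $i$ cannot use. So essentially only one agent is served well. Yet there are so many plans that, with high probability, one of them is excellent for all $n$ agents.

**Remark 1.** If the second term of (2) is deleted, then values are private and VCG is efficient. The guarantee therefore falls from all of the optimal welfare to about a $1/n$ share under an arbitrarily small SOS perturbation. The number of items needed grows as the perturbation shrinks.

## 6 Related Literature

Our results relate to work on approximation with interdependent values, on ex-post implementation, and on peer information.

The closest paper is Eden et al. (2019), which supplies the model and the question. Theorem 1 is a modest extension of their sampling argument, and it recovers their guarantee when $K=0$. Later work improves the constants for a single item (Amer and Talgam-Cohen, 2021; Lu, Sun, and Zhang, 2022) and allows privately known valuation functions (Eden et al., 2023). Loiseau, Mauras, and Xu (2026) study the complexity of computing optimal allocation rules. Cohen et al. (2023) obtain a constant approximation for public projects with exclusion, again under a form of separability.

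Dasgupta and Maskin (2000) and Jehiel and Moldovanu (2001) show that multi-dimensional signals obstruct exact efficiency. Jehiel et al. (2006) prove that, for generic valuations over a common outcome, only constant deterministic rules are ex-post implementable. Separable values are a known exception. Their theorem does not bound welfare in auctions, since nontrivial mechanisms exist when goods are private (Bikhchandani, 2006). Theorem 2 gives a tight quantitative counterpart that allows lotteries and the exclusion of agents. McLean and Postlewaite (2015) obtain *approximate* incentive compatibility when agents are informationally small. Remark 1 shows how costly the exact requirement can be even when interdependence is slight.

From Niemeyer and Preusser (2024) we take the idea of allocations as conflicting commitments, along with the language of juries. They treat one good without transfers. In their model a jury is generally not optimal, whereas here a jury with one candidate is optimal in the worst case.

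Three standard ideas also enter the proof. The convexity of utility behind Lemma 2 goes back to Rochet (1987). Families of partitions with property (1) appear in Nisan (2002). The geometric growth in the number of plans below each value resembles packing arguments in differential privacy (Hardt and Talwar, 2010).

## 7 Concluding Remarks

We close with two extensions and the limits of the result.

**Free disposal.** In our model, as in (2), a larger bundle need not be worth more. The lower bound persists if values are replaced by $\hat v_{iT}=\max_{T'\subseteq T}v_{iT'}$. Given an EPIC mechanism for $\hat v$, replace each assigned bundle by its best sub-bundle at the reported profile, and keep the payments. Under $v$, truthful utilities and welfare are the same as before, and no deviation gains value. The new mechanism is therefore EPIC for $v$. The optimal welfare is also unchanged.

**Larger signal spaces.** Formula (2) defines an SOS function on all nonnegative signals. A mechanism for larger signal spaces restricts to one for ours. Hence the lower bound also holds when signals range over intervals.

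**Special cases that remain open.** Eden et al. (2019) also raise their question for unit-demand bidders and for bidders with a single one-dimensional signal. We do not settle these two restricted cases. Our construction uses complementarities among items, as well as separate signals about different bundles. We also do not determine the best exponent of $m$ in Corollary 1.

## Appendix A: Proofs

### A.1 Preliminaries

**Incentive constraints.** Fix an EPIC mechanism, an agent $i$, and $s_{-i}$. For a type $a$ of agent $i$, let $U(a)$ be the truthful utility. Let $x(a)$ and $v(a)$ be the vectors of $i$'s allocation probabilities and values, indexed by bundles. Type $a'$ can report $a$, so

$$U(a')-U(a)\ \ge\ x(a)\cdot\big(v(a')-v(a)\big). \tag{A.1}$$

Adding the same inequality with $a$ and $a'$ exchanged gives

$$\big(x(a')-x(a)\big)\cdot\big(v(a')-v(a)\big)\ \ge\ 0. \tag{A.2}$$

**The bundles.** Create one item $e_i$ for each agent $i$. Create one item $(i,j,k,u)$ for each pair $i<j$, position $k\le\ell$, and bit $u\in\{0,1\}$. This makes $n+n(n-1)\ell$ items. Put

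$$T_{io}=\{e_i\}\cup\{(i,j,k,o_k): j>i,\ k\le\ell\}\cup\{(j,i,k,1-o_k): j<i,\ k\le\ell\}.$$

These bundles are distinct. For $i<j$, the common items of $T_{io}$ and $T_{jo'}$ are the items $(i,j,k,o_k)$ with $o_k\ne o_k'$. This proves (1).

### A.2 Proof of Theorem 1

For part 1, choose one candidate uniformly at random. Give the candidate a bundle of highest value at the reported profile, free of charge. If the others report truthfully, a truthful report gives the candidate a truly best bundle. The jurors are indifferent. Welfare is $\frac1n\sum_i\max_Tv_{iT}\ge\mathrm{OPT}/n$.

For part 2, make each agent a candidate independently with probability $\rho=1/(K+2)$, and let $J$ be the jury. Call $T$ *admissible* for candidate $i$ if $T=\emptyset$ or $I_{iT}\subseteq J$. Write $g_{iT}[A]$ for the value of $g_{iT}$ when the signals of all agents outside $A$ are replaced by their least elements. For admissible $T\ne\emptyset$, define the estimate

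$$\tilde v_{iT}=h_{iT}+g_{iT}[J].$$

Set the estimate to zero for the empty bundle and for inadmissible bundles. The estimate depends only on the reports of $i$ and $J$, and it is at most $v_{iT}$.

Run VCG with Clarke payments among the candidates, using the estimates and assigning only admissible bundles. A candidate $i$ who receives $T$ additionally pays $v_{iT}-\tilde v_{iT}$. For a fixed $T$, this amount involves only $g_{iT}$, so it does not depend on $i$'s report.

Suppose the others report truthfully. After any report, $i$'s utility is the true estimate of the bundle received, minus the Clarke payment. The estimates of other candidates do not depend on $i$'s report. So truthfulness and individual rationality follow from those of VCG. Jurors are indifferent.

To bound welfare, fix an optimal allocation, an agent $i$, and the bundle $T$ that it assigns to $i$. The event that $i$ is a candidate and $I_{iT}\subseteq J$ has probability at least $\rho(1-\rho)^K$. Conditional on this event, every other agent is a juror with probability at least $1-\rho$. By submodularity,

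$$g_{iT}[J]\ \ge\ g_{iT}[\emptyset]+\sum_{j\in J}\big(g_{iT}[\{1,\dots,j\}]-g_{iT}[\{1,\dots,j-1\}]\big).$$

All terms are nonnegative, and the same expression summed over all $j$ equals $g_{iT}$. So the conditional expectation of $\tilde v_{iT}$ is at least $(1-\rho)v_{iT}$.

VCG can choose the optimal allocation restricted to the candidates whose bundles are admissible. Therefore

$$W\ \ge\ \rho(1-\rho)^{K+1}\,\mathrm{OPT}\ \ge\ \frac{\mathrm{OPT}}{e(K+2)}.\qquad\blacksquare$$

### A.3 Proof of Lemma 1

Let $\underline x_{jo}$ be the minimum of $x_{jo}$ over agent $j$'s peer signals. Then $\sum_o\underline x_{jo}\le\sum_ox_{jo}\le1$. It suffices to show that $\mathbb E[\bar x_{jo}-\underline x_{jo}]\le1/M$ for each of the $M$ plans.

Fix $o$ and condition on all drawn variables except $\eta_{jo}$. Every signal other than $z_{jo}$ is then fixed, and $z_{jo}$ is uniform on $M$ values $\zeta_1<\dots<\zeta_M$.

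Compare two types of agent $j$, one with $z_{jo}=\zeta_k$ and one with $z_{jo}=\zeta_{k+1}$. Their remaining own signals are the fixed ones, and their peer signals are arbitrary. By (2), the second type has a strictly higher value for $T_{jo}$ and the same value for every other bundle. By (A.2), the second type receives $T_{jo}$ with weakly higher probability.

Since the peer signals were arbitrary, $\bar x_{jo}(\zeta_k)\le\underline x_{jo}(\zeta_{k+1})$. The $M$ intervals $[\underline x_{jo}(\zeta_k),\bar x_{jo}(\zeta_k)]$ thus lie in $[0,1]$ and have disjoint interiors. Their average length is at most $1/M$. $\blacksquare$

### A.4 Proof of Lemma 2

Condition on all drawn variables except $\lambda_i$. This fixes $s_{-i}$ and agent $i$'s peer signals. For $\lambda=0,\dots,L+1$, consider the type of agent $i$ with own signals $z_{io}(\lambda)$. Let $U_\lambda$, $x^\lambda$, and $v^\lambda$ be its utility, allocation vector, and value vector. Let $\mu_\lambda$ be the probability that this type receives $T_{io}$ for some plan $o$ that is marked for it. We must bound the average of $\mu_1,\dots,\mu_L$.

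We have $v^\lambda_o=f_o(z_{io}(\lambda))$, where

$$f_o(z)=z+\frac1t\sum_{j\ne i}\max\{z,y_{jio}\}.$$

The function $f_o$ is convex, increasing, and 2-Lipschitz on $\mathbb R$, since $n\le t$.

Fix $\lambda\in\{1,\dots,L\}$ and write $z=z_{io}(\lambda)$. By (3), $z_{io}(\lambda\pm1)$ is within 1 of $z\pm L$. Hence

$$v_o^{\lambda+1}+v_o^{\lambda-1}-2v_o^{\lambda}\ \ge\ f_o(z+L)+f_o(z-L)-2f_o(z)-4.$$

The second difference of $f_o$ on the right is nonnegative by convexity. If $o$ is marked, then some $y=y_{jio}$ has $|z-y|\le L/2$, and

$$\max\{z+L,y\}+\max\{z-L,y\}-2\max\{z,y\}=L-|z-y|\ \ge\ L/2.$$

In that case the second difference is at least $L/(2t)$.

Apply (A.1) from type $\lambda$ to types $\lambda+1$ and $\lambda-1$, and add the two inequalities. Since $\sum_ox_o^\lambda\le1$, we get

$$U_{\lambda+1}+U_{\lambda-1}-2U_\lambda\ \ge\ \frac{L}{2t}\,\mu_\lambda-4.$$

Summing over $\lambda=1,\dots,L$ gives

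$$\frac{L}{2t}\sum_{\lambda=1}^L\mu_\lambda\ \le\ (U_{L+1}-U_L)-(U_1-U_0)+4L.$$

Each own signal rises by between $L-1$ and $L+1$ when $\lambda$ rises by one. So (A.1) yields

$$U_1-U_0\ge x^0\cdot(v^1-v^0)\ge0,\qquad U_{L+1}-U_L\le x^{L+1}\cdot(v^{L+1}-v^L)\le2(L+1)\le3L.$$

Therefore $\sum_\lambda\mu_\lambda\le14t$. The average over the $L=t^2$ values of $\lambda_i$ is at most $14/t$. $\blacksquare$

### A.5 Proof of Lemma 3

Let $\mathcal F$ be the information consisting of $\lambda_i$ and all signals other than agent $j$'s peer signals. We claim that, for every plan $o$,

$$\Pr[\,o\text{ is clear for }i\mid\mathcal F\,]\ \le\ R/D=1/t. \tag{A.3}$$

The variables $b_{io}$, $\eta_{io}$, and $(y_{kio})_{k\ne i}$ are independent of all other drawn variables. They enter only the signals about $T_{io}$. So it suffices to condition on $\lambda_i=\lambda$, on the peer signals $(y_{kio})_{k\ne i,j}$, and on $z_{io}$.

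The fractional part of $z_{io}$ is $\eta_{io}$. It is independent of the other drawn variables and does not affect whether $o$ is clear. We may therefore condition on $\lfloor z_{io}\rfloor=w$ in place of $z_{io}$.

If $w\le L^2$, then the plan is low and (A.3) holds. Otherwise $b:=w-\lambda L\ge1$. Extend $\pi$ by zero above $B$, so that $\pi(b)\le\pi(b-1)/D$. Given $\lambda$ and $(y_{kio})_{k\ne i,j}$, we have two bounds.

- If $\beta_{io}(\lambda)=1$, then $o$ is marked. So a clear plan with $\lfloor z_{io}\rfloor=w$ has $b_{io}=b$, and
$$\Pr\big[\lfloor z_{io}\rfloor=w\text{ and }o\text{ is clear}\big]\le\pi(b).$$
- If $b_{io}=b-1$ and $y_{jio}$ is the midpoint of the cell of $w$, then $\beta_{io}(\lambda)=1$ and $\lfloor z_{io}\rfloor=w$. So
$$\Pr\big[\lfloor z_{io}\rfloor=w\big]\ge\pi(b-1)/R.$$

The first probability is thus at most $R/D$ times the second. This proves (A.3).

The commitment $\bar x_{jo}$ is determined by $\mathcal F$, and $x_{jo}\le\bar x_{jo}$. By (A.3) and Lemma 1,

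$$\mathbb E\Big[\sum_ox_{jo}\mathbf 1(o\text{ is clear for }i)\Big]\ \le\ \frac1t\,\mathbb E\Big[\sum_o\bar x_{jo}\Big]\ \le\ \frac2t.\qquad\blacksquare$$

### A.6 Proof of Theorem 2

Use the environment and prior of Section 4 with $t=\lceil14n^2/\varepsilon\rceil$. Note that $t\ge56$ and

$$H\le t^5+t^4+2t^2+2\le B(1+2/t).$$

**The optimal welfare.** Since $D\ge2$, we have $\pi(B)\ge D^{-B}/2$. So a given plan has $b_{io}=B$ for all $i$ with probability at least $(2D^B)^{-n}\ge t/M$. These events are independent across the $M$ plans, so one of them occurs with probability at least $1-e^{-t}$. By (1), such a plan can serve all agents, and it gives each a value of at least $B$. Hence

$$\mathbb E[\mathrm{OPT}]\ \ge\ nB\,(1-1/t).$$

**The welfare of a mechanism.** Consider the realized allocation of an EPIC mechanism. Let $X$ count the agents who receive their bundle of a plan that is clear for them. Let $Y$ count those who receive their bundle of a plan that is marked for them. Lemma 2 gives $\mathbb E[Y]\le14n/t\le7n^2/t$.

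If $X\ge2$, then by (1) all agents counted by $X$ follow the same plan. For each such agent $i$, another agent $j$ therefore receives $T_{jo}$ for a plan $o$ that is clear for $i$. Thus, in all cases,

$$X\ \le\ 1+\sum_{i\ne j}\mathbf 1\big(j\text{ receives }T_{jo}\text{ for some }o\text{ that is clear for }i\big).$$

Lemma 3 now gives $\mathbb E[X]\le1+2n^2/t$.

We bound welfare using the two terms of (2). The second term contributes at most $nH/t$ per agent. The first term is less than $H$ for agents counted by $X$ or $Y$. For any other agent who receives a wanted bundle, the plan is low, and the first term is less than $L^2+1$. Since $n(L^2+1)\le n^2B/t$, we obtain

$$\begin{aligned}\mathbb E[W]&\le H\Big(\mathbb E[X]+\mathbb E[Y]+\frac{n^2}{t}\Big)+\frac{n^2B}{t}\\&\le B\Big[\Big(1+\frac2t\Big)\Big(1+\frac{10n^2}{t}\Big)+\frac{n^2}{t}\Big]\ \le\ B\Big(1+\frac{13n^2}{t}\Big).\end{aligned}$$

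Combining the two bounds,

$$\mathbb E[\mathrm{OPT}]\ \ge\ n\,\frac{1-1/t}{1+13n^2/t}\,\mathbb E[W]\ \ge\ n\Big(1-\frac{14n^2}{t}\Big)\mathbb E[W]\ \ge\ (1-\varepsilon)\,n\,\mathbb E[W].$$

**The remaining claims.** We have $D=O(t^4)$, so $\ell=O(nt^5\log t)$. The number of items is therefore $O(n^3t^5\log t)=O\big(n^{13}\varepsilon^{-5}\log(n/\varepsilon)\big)$. Finally, $0\le v_{io}-z_{io}\le nH/t\le\varepsilon B$, and the largest possible value is at least $B$. $\blacksquare$

### A.7 Proof of Corollary 1

An $\alpha$-approximation satisfies $\alpha\,\mathbb E[W]\ge\mathbb E[\mathrm{OPT}]$, and $\mathbb E[\mathrm{OPT}]>0$ under our prior. So Theorem 2 forces $\alpha\ge(1-\varepsilon)n$.

Letting $\varepsilon\to0$ and using Theorem 1 gives part 1. For part 2, take $n=K+1$ when $K\ge1$, and recall that every environment with $n$ agents has degree at most $n-1$. The lower bound is trivial when $K=0$. For part 3, take $\varepsilon=1/2$. Then $O(n^{14})$ items force a ratio of at least $n/2$. $\blacksquare$
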